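\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ENa}{E_{Na}}
\newcommand{\Vmin}{V_{\min}}

\begin{document}

\title{One Weak Pulse along the Sodium Fronts eliminates Spiral-wave Turbulence in Ionic Models with Fast Sodium Gating}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spiral-wave turbulence in models of cardiac tissue is the mathematical counterpart of ventricular fibrillation. Babu and Pandit have found, in simulations, that it can be removed by currents applied near the sodium-current fronts predicted by a neural network. We prove that a scheme of this type succeeds for \textit{every} pattern, and we determine its cost. We consider ionic models in the fast-sodium regime, in which the other currents are bounded by a small number $\varepsilon$ and the sodium window current is small. One weak depolarizing pulse, on a band around the fronts, silences the sodium current permanently, in two or three dimensions, with or without anisotropy and obstacles. If the other currents are repolarizing, the whole tissue then falls below threshold and stays there. The band is obtained from a short, noisy voltage record, with no training, and the pulse duration is independent of the action-potential duration. The charge per unit area is $O(\varepsilon)$. Averaged over the time of application, it is within a constant factor of the least charge with which any control can achieve the same result in the same time. By contrast, in periodic tissue, every pattern-independent scheme with this deadline, including every mesh, needs a charge of order one per unit area. The results cover the fast-sodium asymptotic form of the TP06 model, but not its published parameter values.
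\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Ventricular fibrillation (VF) is a principal cause of sudden cardiac death~\cite{mehra}. In partial-differential-equation models for cardiac tissue it appears as spiral-wave turbulence, a state in which waves of electrical activation break up and re-enter repeatedly. The strong shocks that end VF can injure the heart, so much effort has gone into eliminating this turbulence with weak stimuli.

Several methods have been developed by experiment and simulation. Currents can be applied on a mesh~\cite{sinha,shajahan} or near spiral cores located by a neural network~\cite{mulimani}. Waves can be launched from heterogeneities~\cite{luther}, field protocols can be optimized for a given initial state~\cite{garzon}, and spirals can be steered by feedback~\cite{roshan} or removed by sub-threshold stimuli~\cite{sridhar,hussaini}. DeTal, Kaboudian, and Fenton~\cite{detal} have given a topological argument, supported by simulations, that one stimulus along the refractory back of the waves annihilates all phase singularities. Rigorous work has dealt with optimal control and output tracking for two-variable kinetics~\cite{kunisch,berger}. To our knowledge, no low-amplitude localized scheme has been proved to succeed for all patterns in a model with Hodgkin-Huxley sodium gating, or to have an optimal cost.

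The study closest to ours is that of Babu and Pandit~\cite{babu}. They train a U-Net to infer the sodium current from the transmembrane potential in the ten Tusscher-Panfilov (TP06) model~\cite{tp06}, and they switch on electrodes near the predicted fronts. In their simulations this scheme outperforms a mesh, and its total current decreases as the correlation length $\xi$ of the pattern grows. Its success depends on four parameters, which are chosen by trial. It is left open whether any choice works for all patterns, and how far the cost is from the minimum.

We answer these questions in the asymptotic regime introduced for ionic models by Biktashev and co-workers~\cite{simitev,bses}. The idea of targeting the sodium fronts comes from Ref.~\cite{babu}. We also use three known mechanisms. A slowly varying potential does not trigger a sodium spike; this is accommodation~\cite{hh}. Sustained depolarization inactivates sodium channels and can end an arrhythmia~\cite{bruegmann}. A cardiac front that is blocked temporarily dissipates and does not resume; this was found by Biktashev~\cite{biktashev} and illustrated numerically in Ref.~\cite{simitev}. Our contribution is to prove that these mechanisms eliminate arbitrary turbulent states, and to give upper and lower bounds of the same order for the charge. We report no simulations.

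\section{Results\label{sec:results}}

We consider the monodomain equation
\begin{eqnarray}
\partial_t V&=&\nabla\cdot(\mathbf D\nabla V)+N+S+J\,,\nonumber\\
N&=&G\,m^3hj\,(\ENa-V)\,,
\label{eq:model}
\end{eqnarray}
on a domain $\Omega$ of dimension $d$. Here $N$ is the fast sodium current, $S$ is the sum of all other ionic currents, and $J$ is the applied current. Each is divided by the membrane capacitance and is positive when it depolarizes.

The precise hypotheses, (H1)-(H3), are in Section~\ref{subsec:models} and are assumed throughout. In brief, the sodium channel inactivates above a potential $V_h$, it does not activate below $V_a=V_h+\gamma$, and $|S|\le\varepsilon$. The potential stays above $\Vmin$, and we write $\Delta=V_h-\Vmin$. Section~\ref{subsubsec:const} gives explicit constants, including two times $\theta$ and $T_0$, two small currents $A_0\le n$, and a speed $c$. None of them depends on $\varepsilon$, on the form of $S$, or on the pattern. For large rectangular or periodic domains they are also independent of the size of $\Omega$. The fast-sodium regime is
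\begin{equation}
0<\varepsilon\le A_0/4\,.
\label{eq:regime}
\end{equation}

We locate the fronts in Section~\ref{subsec:detect} and give our main result in Section~\ref{subsec:pulse}. Sections~\ref{subsec:cost} and \ref{subsec:lower} contain the upper and lower bounds for the charge. The theorems are proved in the Appendices.

\subsection{Sodium fronts from the transmembrane potential\label{subsec:detect}}

We define the excess sodium current and the recent variation of the potential by
\begin{eqnarray}
X(x,t)&=&\max\{|N(x,t)|-n,\,0\}\,,\nonumber\\
\omega(x,t)&=&\max_{[t-\theta,t]}V(x,\cdot)-\min_{[t-\theta,t]}V(x,\cdot)\,.
\label{eq:Xomega}
\end{eqnarray}
The tissue is \textit{silent} at time $t$ if $X(\cdot,t)\equiv0$.

Let the pulse start at $t=0$. A set $K\subset\Omega$ is \textit{admissible} if it contains every $x$ with $X(x,t)>0$ for some $t\in[-T_0,0]$. It is \textit{tight} if every $x\in K$ has $\omega(x,t)>\gamma/2$ for some $t\in[-T_0,0]$.

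Lemma~\ref{lem:gates} shows that $X>0$ implies $\omega>\gamma$. Hence the true sodium-active set is admissible and tight. Such a set can also be read from the potential alone. Suppose that $V$ is measured with an error of at most $\gamma/8$, so that $\omega$ is known to within $\gamma/4$. Mark $x$ if the measured $\omega$ exceeds $3\gamma/4$ at some time in $[-T_0,0]$. Every point with $\omega>\gamma$ is marked, and every marked point has $\omega>\gamma/2$, so the marked set is admissible and tight. This rule replaces the U-Net.

\subsection{Single-pulse defibrillation\label{subsec:pulse}}

Choose any amplitude $A$ with $4\varepsilon\le A\le A_0$. The pulse duration, the half-width of the band, and the electrode are
\begin{eqnarray}
T_p&=&2\Delta/A\,,\qquad W=3cT_p\,,\nonumber\\
\mathcal E&=&\{x\in\Omega:\ \dist(x,K)<W\}\,.
\label{eq:scheme}
\end{eqnarray}

\begin{theorem}[Elimination]\label{thm:main}
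Let $K$ be admissible. Let $A\mathbf 1_{\mathcal E}\le J\le 2A$ for $0\le t\le T_p$, and let $J=0$ at all other times. Then, for every solution,
\begin{equation}
|N(x,t)|\le n\quad\text{and}\quad\omega(x,t)\le\gamma/4
\end{equation}
for all $x\in\Omega$ and all $t\ge T_p$.
\end{theorem}

Thus no sodium upstroke occurs anywhere after the pulse. Nothing is assumed about the number or arrangement of the spiral or scroll waves, or about their pinning to obstacles. No feedback is used during the pulse. The freedom in $J$ allows for smooth electrode profiles, and an error in the position of $K$ can be absorbed by widening the band.

The proof has three steps. The pulse is too weak to launch a wave, and existing fronts cannot reach the edge of the band before it ends. Inside the band it lifts $V$ above $V_h$, so the sodium channels close. Finally, a silent interval of length $T_0$ lets diffusion smooth $V$ so much that every later passage through threshold is too slow to trigger a spike.

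The dose $AT_p=2\Delta$ is fixed by the inactivation threshold. For $V_h=-66.66$~mV~\cite{simitev} and $\Vmin=-90$~mV it is about $47$~mV. For $A=A_0$ the duration $T_p$ stays fixed as $\varepsilon\to0$, whereas the action-potential duration grows at least as $1/\varepsilon$. The illustrative pulse of Ref.~\cite{babu} lasts $300$~ms, which is comparable to an action potential, and has a nominal dose of $1500$~mV. This comparison is only indicative, because that simulation lies outside the regime~\eqref{eq:regime}.

The sodium current continues to fall after the pulse. In the next statement $M$ is the range of the potential, $N_*$ bounds $|N|$, $\eta$ measures the sodium window, and $\beta$ is a constant [Section~\ref{subsec:models}].

\begin{theorem}[Return to rest]\label{thm:rest}
In the setting of Theorem~\ref{thm:main}, for all $t\ge T_1:=T_p+6M/\varepsilon$,
\begin{equation}
|N|\le\varrho:=N_*\bigl(\eta+e^{-\beta/\varepsilon}\bigr)\,.
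\end{equation}
Suppose also that $S\le-r<-\varrho$ whenever $V\ge V_0$, for some $V_0\le V_a$. Then $V\le V_0$ everywhere for all $t\ge T_1+M/(r-\varrho)$; and, if $\eta=0$, $N$ decays exponentially to zero.
\end{theorem}

For example, let $\eta=0$ and $S=-\varepsilon(V-V_r)/M$, with $\Vmin\le V_r<V_h$. For small $\varepsilon$ the theorem applies with $V_0=V_h$. Equation~\eqref{eq:model} then becomes a damped heat equation with a decaying source, so $V\to V_r$ uniformly. Some condition on $S$ is unavoidable for a return to rest, since a slow wave carried by $S$ alone does not appear on a map of the sodium current.

\subsection{Applied charge, total sodium current, and front spacing\label{subsec:cost}}

We now take $J=A\mathbf 1_{\mathcal E}$, whose charge is $Q=\iint J=2\Delta|\mathcal E|$. We allow the pulse to start at any time $t_0$, with $K$ built from the record that ends at $t_0$. Let $\mathcal X(t)=\int_\Omega X\,dx$ be the total excess sodium current of the uncontrolled solution.

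\begin{theorem}[Cost]\label{thm:cost}
Let $K$ be tight, let $v_d$ be the volume of the unit ball, and let $C_1=v_d(4cT_p)^d/q$, with $q$ as in Eq.~\eqref{eq:q}.

(a) For every $t_0$,
\begin{equation}
|\mathcal E|\le C_1\int_{t_0-2T_0}^{t_0}\mathcal X(t)\,dt\,.
\label{eq:costa}
\end{equation}

(b) In every interval of length $T_s=(\ENa-\Vmin)/\varepsilon$, at least half of the times $t_0$ give
\begin{equation}
\frac{Q}{2\Delta|\Omega|}=\frac{|\mathcal E|}{|\Omega|}\le
\frac{10\,v_d(8c\Delta)^dT_0}{q}\,\frac{\varepsilon}{A^d}\,.
\label{eq:costb}
\end{equation}
\end{theorem}

Part (a) shows that the charge adapts to the sodium activity. Part (b) holds for every solution, however disordered. The controller knows $|\mathcal E|$, so it can wait for a time at which Eq.~\eqref{eq:costb} holds. For $A=A_0$, the charge per unit area is then $O(\varepsilon)$. For $A\propto\varepsilon^{1/(d+1)}$, the amplitude, the fraction of tissue stimulated, and the charge per unit area all vanish together as $\varepsilon\to0$.

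The bound is simpler for line-like fronts in $d=2$. Let $K$ lie within a distance $W$ of $k$ curves with total length $\ell_f$. A tube of radius $2W$ around these curves contains $\mathcal E$, so
\begin{equation}
Q\le 8\Delta W(\ell_f+\pi kW)\,.
\end{equation}
For fronts longer than $W$, the charge per unit area is therefore at most of order $\Delta W/\xi_f$, where $\xi_f=|\Omega|/\ell_f$ is the mean front spacing. This is a counterpart of the trend with $\xi$ observed in Ref.~\cite{babu}.

\subsection{Comparison with mesh and other schemes\label{subsec:lower}}

We next allow a competing control $J'$ of any sign, amplitude, and shape, which may use complete knowledge of the model. For this comparison only, we assume Lipschitz kinetics with constant $\Gamma$ [hypothesis (H4)]. With $B_1$, $\mu$, and $\lambda$ from Section~\ref{subsubsec:const}, we put
\begin{equation}
H(t)=\Gamma B_1e^{(\mu+B_1\Gamma)t}\,.
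\end{equation}

\begin{theorem}[Optimality]\label{thm:lower}
Assume (H4).

(a) If $J'$ starts at $t_0$ and the tissue is silent at $t_0+T_p$, then its charge $Q'=\iint|J'|$ obeys $Q'\ge\mathcal X(t_0+T_p)/H(T_p)$. Hence, along every uncontrolled solution and for tight $K$,
\begin{equation}
\langle Q\rangle\le4\Delta T_0C_1H(T_p)\,\langle Q'\rangle\,,
\label{eq:opt}
\end{equation}
where $\langle\cdot\rangle$ is the upper long-time average over $t_0$.

(b) Let the tissue be homogeneous and periodic, and consider an uncontrolled solution that never becomes permanently silent. Suppose that one control $J'$, starting at $t=0$, makes every spatial translate of this solution silent for all $t\ge T$. Then
\begin{equation}
\frac{Q'}{|\Omega|}\ge\frac{q\lambda^de^{-2\mu T_0}}{d!\,v_d\,T_0\,H(T+2T_0)}\,.
\label{eq:blind}
\end{equation}
\end{theorem}

Take $A=A_0$ and $T=T_p$. The factor in Eq.~\eqref{eq:opt} and the right-hand side of Eq.~\eqref{eq:blind} are then independent of $\varepsilon$, of the pattern, and of the size of the periodic domain. By part (a), no placement of electrodes and no optimization of the waveform can lower the mean charge by more than a constant factor. Part (b) applies to every scheme that does not look at the pattern, and in particular to every mesh. Together with Theorem~\ref{thm:cost}, it shows that targeting the fronts saves a factor of order at least $1/\varepsilon$.

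\section{Discussion and conclusions\label{sec:dis}}

We have shown that, in the fast-sodium regime, the elimination of turbulence by front-targeted currents is guaranteed. The amplitude, duration, and width of the pulse follow from the properties of the tissue. The electrode follows from a threshold on the measured potential. The charge is optimal up to a constant factor among controls with the same deadline, and it is parametrically smaller than that of any mesh with this deadline.

These results have four limitations. First, our constants are conservative. If $\gamma$ is some tens of millivolts and the gating time is some tens of milliseconds, then $A_0$ is far below the size of the non-sodium currents in TP06. We have therefore not proved that the scheme works for the published TP06 parameters. The Aliev-Panfilov model has no sodium gates and is not covered. Second, Theorem~\ref{thm:main} removes all sodium-driven waves, but a return to rest needs a condition on $S$, such as that in Theorem~\ref{thm:rest}; slow calcium-driven waves are not excluded in general. Third, the lower bounds concern a fixed deadline and weaken exponentially as it grows, so they do not constrain protocols that act over many rotations~\cite{garzon,roshan}. Fourth, as in Ref.~\cite{babu}, the stimulus is a transmembrane current in a monodomain model; we do not treat external fields.

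The theorems suggest a numerical test in the full TP06 model: use the band~\eqref{eq:scheme}, with the measured conduction velocity in place of $c$, and a dose of tens of millivolts. Whether so small a dose suffices there remains open.

\section{Models and Methods\label{sec:method}}

Section~\ref{subsec:models} gives the hypotheses and constants. Section~\ref{subsec:est} contains the estimates on which the proofs rest.

\subsection{Models\label{subsec:models}}

\subsubsection{Ionic currents}

We fix potentials $\Vmin<V_h<V_a<\ENa$, with $\ENa-\Vmin\ge2\Delta$, and set
\begin{equation}
M=\ENa+4\Delta-\Vmin\,,\qquad N_*=GM+\gamma/\tau\,.
\end{equation}

\textit{(H1) Sodium gates.} The gates $m$, $h$, and $j$ take values in $[0,1]$ and are continuous in time. For $g=m,h$,
\begin{equation}
\partial_tg=\frac{g_\infty(V)-g}{\tau_g(V)}\,,
\label{eq:gate}
\end{equation}
with $0\le g_\infty\le1$, $\inf\tau_g>0$, and $\tau_g\le\tau$. For some $\eta\ge0$ with $N_*\eta\le\varepsilon/4$,
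\begin{equation}
m_\infty^3\le\eta\ \ \text{for }V\le V_a\,,\qquad h_\infty\le\eta\ \ \text{for }V\ge V_h\,.
\end{equation}
The dynamics of $j$ is arbitrary.

\textit{(H2) Other currents.} We have $|S|\le\varepsilon$ for $\Vmin\le V\le\Vmin+M$. Also, $S\ge0$ for $V\le\Vmin$, and $S\le0$ for $V\ge\ENa$. Otherwise $S$ may depend in any way on position, gating variables, and concentrations.

These hypotheses express the embedding of Refs.~\cite{simitev,bses}. There the sodium current is divided by a small parameter, $\tau_m$ and $\tau_h$ are multiplied by it, and $m_\infty$ and $h_\infty$ are cut off below $V_a$ and above $V_h$. After a rescaling of space and time, this gives Eq.~\eqref{eq:model} with $\eta=0$ and with $\varepsilon$ proportional to the small parameter. The TP06 sodium current has the form used in Eq.~\eqref{eq:model}, so the same embedding applies to it. We treat $\ENa$ as constant and impose (H2) on the remaining currents. There is no upper limit on $G$, so propagating fronts are not excluded; see Refs.~\cite{biktashev,simitev} for examples.

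The following hypothesis is used only in Theorem~\ref{thm:lower}. It requires the cutoffs to be ramps rather than jumps.

\textit{(H4) Lipschitz kinetics.} The local variables $w=(m,h,j,\dots)$ obey $\partial_tw=Y(V,w)$, and $N$ and $S$ are functions of $(V,w)$. With $w$ measured in units of potential, the differences between any two states that occur satisfy
\begin{equation}
|\delta N|+|\delta S|+|\delta Y|\le\Gamma\,(|\delta V|+|\delta w|)\,.
\end{equation}

\subsubsection{Tissue}

The domain $\Omega$ is bounded, with no-flux or periodic boundary conditions; in the periodic case, $|x-y|$ is the periodic distance. Let $P_t$ be the diffusion semigroup. Its kernel $p_t(x,y)$ is symmetric and non-negative, and $\int p_t(x,y)\,dy=1$.

\textit{(H3) Heat-kernel bounds.} There are constants $\kappa\ge1$, $B$, and $D$ such that
\begin{equation}
\|\partial_tP_tf\|_\infty\le\frac{\kappa}{t}\|f\|_\infty\quad(t>0)\,,
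\label{eq:T1}
\end{equation}
\begin{equation}
p_t(x,y)\le\frac{B}{(Dt)^{d/2}}\,e^{-|x-y|^2/(8Dt)}\quad(0<t\le T_0)\,.
\label{eq:T2}
\end{equation}
For $\mathbf D=D\,\mathrm{Id}$, on a rectangular or periodic box with sides at least $\sqrt{DT_0}$, these hold with $\kappa=d$ and $B=2^d$. They also hold, with domain-dependent constants, for anisotropic tissue with non-conducting obstacles [Appendix~\ref{app:kernel}].

By a \textit{solution} we mean a weak solution with $V$ bounded and continuous, which is uncontrolled for a time of at least $2T_0$ before the pulse and starts with $\Vmin\le V\le\ENa$. It obeys Duhamel's formula. Theorems~\ref{thm:main}-\ref{thm:cost} hold for every such solution and do not use uniqueness.

\subsubsection{Constants\label{subsubsec:const}}

Let $\Lambda=1+\kappa+\kappa\ln(1+8\kappa M/\gamma)$. Choose $\theta\ge\tau$ so large that
\begin{equation}
N_*e^{-\theta/\tau}\le\frac n2\,,\qquad\text{where}\quad n=\frac{\gamma}{32\Lambda\theta}\,.
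\label{eq:theta}
\end{equation}
Then define, in this order,
\begin{eqnarray}
T_0&=&\frac{8\kappa M\theta}{\gamma}\,,\qquad A_0=\min\Bigl\{n,\frac{\Delta}{4T_0}\Bigr\}\,,\nonumber\\
B_1&=&(16\pi)^{d/2}B\,,\qquad\mu=\frac{3B_1N_*}{\gamma}\,,\nonumber\\
\lambda&=&\sqrt{\frac{\mu}{8D}}\,,\qquad c=\frac{2\mu}{\lambda}\,,\qquad\beta=\frac{\gamma}{4\Lambda\tau}\,,\nonumber\\
r_0&=&\frac{\gamma}{32N_*}\,,\qquad q=\frac{\gamma(Dr_0)^{d/2}}{16B}\,.
\label{eq:q}
\end{eqnarray}
There is no circularity, because $T_0$ depends on $\kappa$ but not on $B$ or $D$. We shall use the consequences $T_0\ge8\theta$, $T_p\ge8T_0$, $B_1\ge1$, and $\mu T_0\ge24B_1$.

Equation~\eqref{eq:T2} implies
\begin{equation}
\int_\Omega p_t(x,y)\,e^{\lambda|x-y|}\,dy\le B_1e^{\mu t}\qquad(t>0)\,.
\label{eq:moment}
\end{equation}
Indeed, $\lambda R\le R^2/(16Dt)+4D\lambda^2t$ for all $R$, which gives the bound $B_1e^{\mu t/2}$ for $t\le T_0$. For larger $t$, split $P_t$ into $\lceil t/T_0\rceil$ factors and use the triangle inequality. The extra powers of $B_1$ are at most $B_1^{t/T_0}\le e^{\mu t/2}$.

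\subsection{Analytical methods\label{subsec:est}}

In this subsection $J$ is either zero or a pulse as in Theorem~\ref{thm:main}. We use the following comparison principle. If $u\le0$ initially, and $\partial_tu-\nabla\cdot(\mathbf D\nabla u)\le0$ wherever $u>0$, then $u\le0$ for all time. It follows by testing the equation with $\max\{u,0\}$.

\subsubsection{Range of the potential}

\begin{lemma}\label{lem:range}
We have $\Vmin\le V\le\Vmin+M$ and $|N|\le N_*$. If $J\equiv0$, then $V\le\ENa$ and $N\ge0$.
\end{lemma}

\begin{proof}
Below $\Vmin$ all three currents are non-negative, so comparison gives $V\ge\Vmin$. Above $\ENa$ we have $N+S\le0$, so $V\le\ENa+\int\sup_xJ\,dt$. The integral is at most $2AT_p=4\Delta$. Hence $|\ENa-V|\le M$.
\end{proof}

\subsubsection{Accommodation}

\begin{lemma}\label{lem:gates}
Let $\theta'>0$. Suppose that $V(x,\cdot)\ge V_h$ throughout $[t-\theta',t]$, or that $V(x,\cdot)\le V_a$ throughout this interval. Then
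\begin{equation}
|N(x,t)|\le N_*\bigl(\eta+e^{-\theta'/\tau}\bigr)\,.
\label{eq:acc}
\end{equation}
This holds, in particular, if $V(x,\cdot)$ varies by at most $\gamma$ on the interval. For $\theta'=\theta$ the bound is at most $n$; hence $X>0$ implies $\omega>\gamma$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:gate}, $g(t)$ is a weighted average of $g(t-\theta')$ and of the values of $g_\infty(V)$ on the interval. The weight of $g(t-\theta')$ is $\exp(-\int dt/\tau_g)\le e^{-\theta'/\tau}$. In the first case this gives $h\le\eta+e^{-\theta'/\tau}$. In the second case it gives $m^3\le\eta+e^{-\theta'/\tau}$, by convexity of the cube. If the variation is at most $\gamma$ and $V$ falls below $V_h$ at some time, then $V\le V_a$ throughout, so one of the two cases always applies. The last claim follows from Eq.~\eqref{eq:theta} and $N_*\eta\le\varepsilon/4\le n/2$.
\end{proof}

\subsubsection{Diffusive smoothing}

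\begin{lemma}\label{lem:smooth}
Let $\theta'>0$ and $T'=8\kappa M\theta'/\gamma$. Suppose that $N+S+J=F_0+F_1$ on $[t-T',t]$, with $|F_0|\le f$. Then $V(x,\cdot)$ varies on $[t-\theta',t]$ by at most $\gamma/8+\Lambda f\theta'+2U(x,t)$, where
\begin{equation}
U(x,t)=\sup_{t'\in[t-\theta',t]}\int_{t-T'}^{t'}\bigl(P_{t'-\sigma}|F_1(\cdot,\sigma)|\bigr)(x)\,d\sigma\,.
\label{eq:U}
\end{equation}
\end{lemma}

\begin{proof}
Apply Duhamel's formula from time $t-T'$, and compare two times $t_1<t_2$ in $[t-\theta',t]$. By Eq.~\eqref{eq:T1}, $\|P_b-P_a\|_{\infty\to\infty}\le\kappa\ln(b/a)$ for $0<a<b$.

The initial potential differs from a constant by at most $M/2$, and $P_t$ preserves constants. Since $T'\ge2\theta'$, this term changes by at most
\[
\frac{\kappa M}{2}\,\frac{\theta'}{T'-\theta'}\le\frac{\kappa M\theta'}{T'}=\frac\gamma8\,.
\]
The term due to $F_0$ changes by at most
\[
f\theta'+\kappa f\int_0^{T'}\ln\Bigl(1+\frac{\theta'}{s}\Bigr)ds\le\Lambda f\theta'\,,
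\]
because the integral equals $T'\ln(1+\theta'/T')+\theta'\ln(1+T'/\theta')$. The term due to $F_1$ is bounded by $U$ at each of the two times.
\end{proof}

We mainly use this lemma with $\theta'=\theta$, $T'=T_0$, and $F_1=X\operatorname{sgn}N$; from now on, $U$ refers to this choice. We may then take $f=4n$, since $n+\varepsilon+2A\le4n$. As $4n\Lambda\theta=\gamma/8$, we obtain
\begin{equation}
\omega\le\gamma/4+2U\,.
\label{eq:key}
\end{equation}
Together with Lemma~\ref{lem:gates}, this gives
\begin{equation}
X>0\ \Rightarrow\ U>\frac{3\gamma}{8}\,,\qquad\text{so}\qquad X\le\frac{3N_*}{\gamma}\,U\,.
\label{eq:XU}
\end{equation}
Thus excess sodium current can be produced only by earlier excess sodium current. Neither the slow currents nor the pulse can start it.

\subsubsection{Spreading of sodium activity}

The next proof uses the standard method of exponential weights for bounding propagation speeds.

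\begin{lemma}\label{lem:cone}
Suppose that $X=0$ outside a set $K$ during $[t_0-T_0,t_0]$. Then, for $t\ge t_0$, $X(x,t)=0$ whenever $\dist(x,K)\ge c(t-t_0+T_0)$. If $K$ is empty, then $X\equiv0$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Take $t_0=0$. Put $\varphi(x)=e^{-\lambda\dist(x,K)}$, or $\varphi\equiv1$ if $K$ is empty. By Eq.~\eqref{eq:moment}, $P_s\varphi\le B_1e^{\mu s}\varphi$. Define
\[
a(t)=\sup_x\frac{X(x,t)}{\varphi(x)}\,,\qquad\Phi(t)=\int_{-T_0}^te^{-\mu\sigma}a(\sigma)\,d\sigma\,.
\]
The function $a$ is bounded, because $\Omega$ is bounded. For $t\ge0$, Eq.~\eqref{eq:U} gives
\[
U(x,t)\le B_1e^{\mu t}\,\Phi(t)\,\varphi(x)\,.
\]
Equation~\eqref{eq:XU} now gives $a(t)\le\mu e^{\mu t}\Phi(t)$, i.e., $\Phi'\le\mu\Phi$. Hence $\Phi(t)\le\Phi(0)e^{\mu t}$.

If $K$ is empty, then $\Phi(0)=0$, so $U$ and $X$ vanish. Otherwise $a\le N_*$ on $[-T_0,0]$, so $\Phi(0)\le N_*e^{\mu T_0}/\mu$, and
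\[
U(x,t)\le\frac\gamma3\,e^{2\mu(t+T_0)-\lambda\dist(x,K)}\,.
\]
Since $\lambda c=2\mu$, we have $U\le\gamma/3<3\gamma/8$ at the stated distances. By Eq.~\eqref{eq:XU}, $X=0$ there.
\end{proof}

\subsubsection{Sodium charge of a front}

\begin{lemma}\label{lem:mass}
If $\omega(x,t)>\gamma/2$, then
\begin{equation}
\int_{t-T_0}^t\int_{|y-x|<cT_0}X(y,\sigma)\,dy\,d\sigma\ge q\,.
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:key}, $U(x,t)>\gamma/8$. We split the integral in Eq.~\eqref{eq:U} into three parts. Times with $t'-\sigma<r_0$ contribute at most $N_*r_0=\gamma/32$. By Eq.~\eqref{eq:moment}, points with $|y-x|\ge cT_0$ contribute at most
\[
N_*B_1e^{-2\mu T_0}\int_0^{T_0}e^{\mu s}\,ds\le\frac\gamma3\,e^{-\mu T_0}\le\frac\gamma{32}\,.
\]
The remaining part therefore exceeds $\gamma/16$. On this part the kernel is at most $B(Dr_0)^{-d/2}$, by Eq.~\eqref{eq:T2}.
\end{proof}

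\section{Appendices}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $W_1=c(T_p+T_0)$ and $\mathcal B=\{x:\dist(x,K)<W_1\}$. Since $T_p\ge8T_0$, we have $W\ge2W_1$.

\textit{Outside $\mathcal B$.} The set $K$ is admissible, so Lemma~\ref{lem:cone} gives $X=0$ outside $\mathcal B$ for $0\le t\le T_p$.

\textit{Inside $\mathcal B$.} For $0\le t\le T_p$, define
\[
Z(x,t)=\Vmin-\varepsilon t+A\int_0^t(P_s\mathbf 1_{\mathcal E})(x)\,ds\,.
\]
This solves the diffusion equation with source $A\mathbf 1_{\mathcal E}-\varepsilon$, and $Z\le\Vmin+2\Delta\le\ENa$. Wherever $Z>V$, we thus have $N\ge0$, and so $N+S+J\ge A\mathbf 1_{\mathcal E}-\varepsilon$. Comparison gives $V\ge Z$.

A point $x\in\mathcal B$ is at a distance of at least $W_1$ from $\Omega\setminus\mathcal E$. For $s\le T_p$, Eq.~\eqref{eq:moment} gives
\[
1-(P_s\mathbf 1_{\mathcal E})(x)\le B_1e^{\mu T_p-\lambda W_1}\le B_1e^{-48B_1}<0.01\,.
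\]
Now $\varepsilon\le A/4$ and $2AT_0\le\Delta/2$. Hence, for $x\in\mathcal B$ and $T_p-2T_0\le t\le T_p$,
\[
V\ge\Vmin+0.74\,At\ge\Vmin+0.74\times1.5\,\Delta>V_h\,.
\]
Since $\theta\le T_0$, Lemma~\ref{lem:gates} gives $X=0$ in $\mathcal B$ during $[T_p-T_0,T_p]$.

\textit{After the pulse.} We have shown that $X\equiv0$ on all of $\Omega$ during $[T_p-T_0,T_p]$. Lemma~\ref{lem:cone}, with $t_0=T_p$ and the empty set, gives $X\equiv0$ for all $t\ge T_p$. Then $U\equiv0$ for $t\ge T_p$, and Eq.~\eqref{eq:key} gives $\omega\le\gamma/4$. \qed

\subsection{Proof of Theorem~\ref{thm:rest}}

Suppose that $|N|\le b$ for all $t\ge t_b$, where $t_b\ge T_p$ and $\varepsilon\le b\le n$. Apply Lemma~\ref{lem:smooth} with $F_1=0$, $f=2b$, and $\theta'=\gamma/(4\Lambda b)$. Then $T'\le2M/b$, and the variation is at most $5\gamma/8$. By Lemma~\ref{lem:gates},
\begin{equation}
|N|\le N_*\bigl(\eta+e^{-\beta/b}\bigr)\quad\text{for }t\ge t_b+2M/b\,.
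\label{eq:iter}
\end{equation}
The function $e^{-\beta/b}/b$ increases for $b\le\beta$, and $\beta/n=8\theta/\tau\ge8$. Hence, by Eq.~\eqref{eq:theta},
\[
N_*e^{-\beta/b}\le\frac bn\,N_*e^{-8\theta/\tau}\le\frac b4\,.
\]
Also $N_*\eta\le b/4$, so Eq.~\eqref{eq:iter} halves the bound. We start with $b=n$ and repeat this step while $b\ge\varepsilon$. The total time is a geometric sum, which is at most $4M/\varepsilon$, and after it $|N|\le\varepsilon$. One more step, with $b=\varepsilon$, gives $|N|\le\varrho$ for $t\ge T_1$.

For the second claim, let
\[
Z(t)=\max\{V_0,\ \Vmin+M-(r-\varrho)(t-T_1)\}\,.
\]
Then $V\le Z$ at $t=T_1$. Wherever $V>Z$, we have $N+S\le\varrho-r\le Z'$. Comparison gives $V\le Z$, and $Z=V_0$ after a time of at most $M/(r-\varrho)$. From then on $V\le V_a$. If $\eta=0$, Eq.~\eqref{eq:acc}, with increasing $\theta'$, gives exponential decay. \qed

\subsection{Proof of Theorem~\ref{thm:cost}}

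(a) Let $\mathcal Y(t_0)$ be the integral in Eq.~\eqref{eq:costa}. Every $z\in\mathcal E$ lies within $W$ of a point of $K$. Since $K$ is tight and $W+cT_0\le4cT_p$, Lemma~\ref{lem:mass} gives
\[
\int_{t_0-2T_0}^{t_0}\int_{|y-z|<4cT_p}X\,dy\,d\sigma\ge q\,.
\]
We integrate over $z\in\mathcal E$ and exchange the order of integration. This gives $q|\mathcal E|\le v_d(4cT_p)^d\,\mathcal Y(t_0)$.

(b) For the uncontrolled solution, $0\le X\le N$ and $\Vmin\le V\le\ENa$. The integral of Eq.~\eqref{eq:model} over $\Omega$ and over any time interval $I$ therefore gives the charge balance
\begin{equation}
\int_I\mathcal X\,dt\le|\Omega|\,\bigl(\ENa-\Vmin+\varepsilon|I|\bigr)\,.
\end{equation}
Since $T_0\le\Delta/(16\varepsilon)\le T_s/4$, we obtain, for any $t_1$,
\begin{eqnarray*}
\int_{t_1}^{t_1+T_s}\mathcal Y\,dt_0&\le&2T_0\int_{t_1-2T_0}^{t_1+T_s}\mathcal X\,dt\\
&\le&4\varepsilon T_0(T_s+T_0)|\Omega|\le5\varepsilon T_0T_s|\Omega|\,.
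\end{eqnarray*}
By Markov's inequality, $\mathcal Y\le10\varepsilon T_0|\Omega|$ for at least half of the interval. We insert this in part (a) and use $4cT_p=8c\Delta/A$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\delta$ denote the difference between the solution driven by $J'$ and the uncontrolled solution; they agree at the starting time, which we take to be $0$. Let $\psi$ be either $1$ or $\psi_z(x)=e^{-\lambda|x-z|}$. By Eq.~\eqref{eq:moment} and the symmetry of the kernel,
\[
\int\psi\,|P_sf|\,dx\le B_1e^{\mu s}\int\psi\,|f|\,dx\,.
\]
Put $u(t)=e^{-\mu t}\int\psi\,(|\delta V|+|\delta w|)\,dx$ and $Q_\psi=\iint\psi|J'|$. Duhamel's formula for $\delta V$, the equation for $\delta w$, and (H4) give
\[
u(t)\le B_1Q_\psi+B_1\Gamma\int_0^tu(\sigma)\,d\sigma\,.
\]
Gr\"onwall's inequality and (H4) then give $\int\psi|\delta N|\,dx\le H(t)Q_\psi$. When the controlled tissue is silent, the excess $X$ of the uncontrolled solution obeys $X\le|\delta N|$. At every such time,
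\begin{equation}
\int_\Omega\psi\,X(\cdot,t)\,dx\le H(t)\,Q_\psi\,.
\label{eq:L1}
\end{equation}

(a) The choice $\psi=1$ and $t=T_p$ gives the first claim. The function $\mathcal X$ is bounded, so time shifts do not change its long-time average. Thus $\langle\mathcal X\rangle\le H(T_p)\langle Q'\rangle$. Theorem~\ref{thm:cost}(a) gives $\langle Q\rangle\le4\Delta T_0C_1\langle\mathcal X\rangle$, and Eq.~\eqref{eq:opt} follows.

(b) The uncontrolled solution has $X(x_*,t_*)>0$ for some $x_*$ and some $t_*\in[T+T_0,T+2T_0]$. Otherwise, by Lemma~\ref{lem:cone}, it would be permanently silent. Given $z\in\Omega$, translate the solution so that $x_*$ moves to $z$. On the ball of radius $cT_0$ around $z$ we have $\psi_z\ge e^{-2\mu T_0}$. The controlled translate is silent during $[t_*-T_0,t_*]$, so Lemma~\ref{lem:mass} and Eq.~\eqref{eq:L1} give
\[
q\,e^{-2\mu T_0}\le T_0\,H(T+2T_0)\iint\psi_z|J'|\,dx\,dt\,.
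\]
The same $J'$ appears for every $z$. We integrate over $z$ and use $\int_\Omega\psi_z(x)\,dz\le d!\,v_d\lambda^{-d}$, which gives Eq.~\eqref{eq:blind}. \qed

\subsection{Heat-kernel bounds\label{app:kernel}}

\textit{Boxes.} After even or periodic extension, $P_t$ is convolution with the Gaussian $g_t$ of $\mathbb R^d$. We have
\[
t\,\partial_tg_t=\Bigl(\frac{|x|^2}{4Dt}-\frac d2\Bigr)g_t\,,
\]
whose $L^1$ norm is at most $d$. This proves Eq.~\eqref{eq:T1}.

The kernel is a product of one-dimensional kernels. On a side of length $L\ge\sqrt{Dt}$, each of these is a sum over images of $y$, all at a distance of at least $|x-y|$ from $x$. We extract the factor $e^{-|x-y|^2/(8Dt)}$ from each term. With no-flux conditions, the images form two arithmetic progressions of step $2L$. The sum of a unimodal function over such a progression is at most its maximum plus its integral divided by the step. The remaining factor is therefore at most
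\[
\frac{2}{\sqrt{4\pi Dt}}\Bigl(1+\frac{\sqrt{8\pi Dt}}{2L}\Bigr)\le\frac{2}{\sqrt{Dt}}\,.
\]
With periodic conditions there is one progression, of step $L$, and the same bound holds. This proves Eq.~\eqref{eq:T2} with $B=2^d$.

\textit{Anisotropy and obstacles.} Let $\Omega$ be a bounded Lipschitz domain, which may have holes, and let $\mathbf D(x)$ be symmetric, bounded, and uniformly positive. For every $T$ there is a constant $C$ such that the no-flux kernel obeys~\cite{ouhabaz}
\[
p_t+t|\partial_tp_t|\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}\qquad(0<t\le T)\,.
\]
The choice $T=1$ gives Eq.~\eqref{eq:T1} for $t\le1$. For $t\ge1$, write $\partial_tP_t=P_{1/2}\,\partial_tP_{t-1/2}$. The first factor is bounded from $L^2$ to $L^\infty$. By the spectral theorem, the second has norm at most $2/t$ on $L^2$. This gives Eq.~\eqref{eq:T1} for all $t$ and fixes $\kappa$, and hence $T_0$. The choice $T=T_0$ then gives Eq.~\eqref{eq:T2}, with $D=C/8$ and $B=CD^{d/2}$.

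\end{document}
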